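\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={15.5cm,21cm},top=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\allowdisplaybreaks

\begin{document}
\title{Sharp Well-posedness and Propagation of Chaos for McKean--Vlasov Stochastic Variational Inequalities with Law-Dependent H\"older Noise}
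\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study one-dimensional McKean--Vlasov stochastic variational inequalities whose diffusion coefficient $\sigma$ may vanish, is locally $\gamma$-H\"older continuous in the state, and is $W_1$-Lipschitz in the law with a constant of order $|\sigma|^\theta$. We prove that this class is strongly well-posed if and only if $\gamma\ge\frac12$ and $\gamma(1+\theta)\ge1$. The drift may grow superlinearly. When its one-sided Lipschitz constant grows linearly, we replace the usual exponential moment by the condition $\int_1^\infty-r^{-2}\ln\PP(|X_0|>r)\,dr=\infty$, which is also sharp. Pathwise propagation of chaos holds under the same conditions.
\end{abstract}

\textbf{MSC-classification}: 60H10; 49J53; 60K35.

\section{Introduction}
Section \ref{sec:background} reviews earlier work, Section \ref{sec:contributions} describes the results, and Section \ref{sec:organization} outlines the paper.

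\subsection{Background}\label{sec:background}
A stochastic variational inequality (SVI) is a stochastic differential equation whose drift contains the subdifferential of a convex function $\psi$. It describes reflection when $\psi$ is the convex indicator of an interval, and it also covers singular restoring forces \cite{Cepa}. If the coefficients depend on the law of the solution, one speaks of a McKean--Vlasov SVI (MVSVI). Such equations arise as limits of constrained particle systems with mean-field interaction, a phenomenon known as propagation of chaos (POC) \cite{Sznitman}.

On the line, Yamada and Watanabe \cite{YW} showed that a $\frac12$-H\"older diffusion coefficient suffices for pathwise uniqueness. Their method has been extended to McKean--Vlasov equations in \cite{BMM,HW,KMP} and to MVSVIs in \cite{NWZ}, with the law entering through the drift. Ning and Wu \cite[Theorems 3.10 and 4.2]{NW} proved well-posedness and POC for MVSVIs with a superlinear, locally Lipschitz drift, a bounded, locally H\"older diffusion coefficient, and an exponential moment for $X_0$. Their condition on $\sigma$ is
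\begin{equation}\label{eq:NW}
|\sigma(t,x,\mu)-\sigma(t,x',\mu')|^2\le C\big(1+|x|+|x'|+\mu(|\cdot|^{p_0})+\mu'(|\cdot|^{p_0})\big)\big[|x-x'|^{1+2\alpha}+|x-x'|W_1(\mu,\mu')\big].
\end{equation}
Setting $x=x'$ shows that here, too, $\sigma$ does not depend on the law.

There is a real obstruction to such dependence. For every $\gamma\in(\frac12,1)$, Bergerhausen, Nikolaev and Pr\"omel \cite{BNP} recently showed that uniqueness fails for $dX_t=(|X_t|^\gamma+\E|X_t|)\,dB_t$, $X_0=0$. On the positive side, law-dependent H\"older coefficients can be handled when the noise is non-degenerate; see for example \cite{PR}. It is therefore natural to ask how a degenerate H\"older coefficient may depend on the law.

A second obstruction comes from the drift. Scheutzow \cite{Scheutzow} showed that a local Lipschitz condition alone does not give uniqueness. A standard remedy is an exponential moment matched to the growth of the Lipschitz constant \cite{Erny,HHL,NW}.

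\subsection{Contributions}\label{sec:contributions}
We locate both obstructions exactly.

\subsubsection{Well-posedness of the MVSVI}
We consider, on $[0,T]$ and with deterministic coefficients,
\begin{equation}\label{eq:MV}
dX_t\in b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dB_t-\partial\psi(X_t)\,dt,
\end{equation}
where $\mu_t$ is the law of $X_t$. The hypotheses are in Assumption \ref{ass}. Up to factors that grow polynomially in the state and depend on moments of the measures, those on $\sigma$ read
\[
|\sigma(t,x,\mu)-\sigma(t,y,\mu)|\le|x-y|^\gamma,\qquad
|\sigma(t,x,\mu)-\sigma(t,x,\nu)|\le\big(|\sigma(t,x,\mu)|\vee|\sigma(t,x,\nu)|\big)^\theta W_1(\mu,\nu).
\]
The one-sided Lipschitz constant of $b$ may grow like $|x|^\kappa$. Theorem \ref{thm:main} gives strong well-posedness when
\begin{equation}\label{eq:C}
\gamma\ge\tfrac12,\qquad \gamma(1+\theta)\ge1,
\end{equation}
and
\begin{equation}\label{eq:T}
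\int_1^\infty\frac{-\ln\PP(|X_0|^\kappa>r)}{r^2}\,dr=\infty .
\end{equation}
Condition \eqref{eq:T} holds automatically for $\kappa=0$. Theorem \ref{thm:sharp} gives a counterexample for every pair $(\gamma,\theta)$ that violates \eqref{eq:C}. It also gives one equation with $\kappa=1$ which, for initial values in $\{0,1,2,\dots\}$ with finite moments, is well-posed exactly when \eqref{eq:T} holds.

The well-posedness theorem of \cite{NW} is contained in the case $\gamma=\frac12$, $\theta=\kappa=1$, and the example of \cite{BNP} lies on the line $\theta=0$. To our knowledge, neither \eqref{eq:C} nor \eqref{eq:T} has been identified before as a threshold for these equations.

The proof compares laws instead of paths. As in the weak error analysis of Talay and Tubaro \cite{TT}, the effect of a change in $\sigma$ is expressed through a solution $U$ of the backward Kolmogorov equation. At the threshold we must bound $\E\int\sigma^{1/\gamma}|\partial_x^2U|\,dt$, with no ellipticity, no regularity in time, and an arbitrary monotone part in the drift. To treat the region where $\sigma\approx r^\gamma$, we split the noise into a common part and an individual part of size at most $r^\gamma$, and run three copies of the process. An energy estimate for $\partial_xU$ around the third copy is then paired with the collision local time of the first two. This pairing is in the spirit of bilinear embedding theorems \cite{DV}. Only logarithmically many scales $r$ matter, and an Osgood-type iteration absorbs the loss. The iteration refines the truncation argument of \cite{Erny,NW}, much as Yudovich \cite{Yudovich} did for the Euler equations.

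\subsubsection{Propagation of chaos}
With independent Brownian motions $B^i$ and $\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^{N,i}_t}$, the particle system is
\begin{equation}\label{eq:N}
dX^{N,i}_t\in b(t,X^{N,i}_t,\mu^N_t)\,dt+\sigma(t,X^{N,i}_t,\mu^N_t)\,dB^i_t-\partial\psi(X^{N,i}_t)\,dt,\qquad 1\le i\le N.
\end{equation}
Under \eqref{eq:C} and \eqref{eq:T}, Theorem \ref{thm:poc} shows that any weak solutions of \eqref{eq:N} converge to independent copies of the solution of \eqref{eq:MV}, uniformly in time and in every $L^q$. We do not obtain a rate. When $\sigma$ depends on the law, we neither need nor prove uniqueness for \eqref{eq:N} at fixed $N$.

\subsection{Organization of the paper}\label{sec:organization}
Section \ref{sec:classical} collects standard tools. Section \ref{sec:wp} contains the main estimate, the well-posedness theorem and the counterexamples. Section \ref{sec:poc} treats POC.

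We write $\jp x=(1+x^2)^{1/2}$, $\|\mu\|_1=\mu(|\cdot|)$ and $\cP_{p,M}=\{\mu\in\cP_p(\R):\mu(\jp\cdot^p)\le M\}$. The Wasserstein distances are $W_p$, the projection onto $[-R,R]$ is $\pi_R$, and $[Z]$ is the quadratic variation of $Z$. The function $\rho_h$ is an even smooth probability density supported in $[-h,h]$. Constants $C$ may change from line to line.

\section{Classical results}\label{sec:classical}
Throughout, $\psi:\R\to[0,\infty]$ is convex and lower semicontinuous, $\psi(0)=0$, and $0$ is interior to $D=\{x:\partial\psi(x)\ne\emptyset\}$.

\begin{theorem}[\cite{Cepa}]\label{thm:cepa}
For every $w\in C([0,T])$ with $w_0\in\overline D$, there is a unique pair of continuous functions $(x,k)$ such that $x=w-k$ takes values in $\overline D$, $k$ has bounded variation, $k_0=0$, and
\[
\int_s^t(\varrho_u-x_u)\,dk_u+\int_s^t\psi(x_u)\,du\le\int_s^t\psi(\varrho_u)\,du\qquad(s\le t,\ \varrho\in C([0,T])).
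\]
For two such pairs, $(x-x')\,d(k-k')$ is a nonnegative measure. In particular, $x\,dk\ge0$.
\end{theorem}

Write $x=\Gamma(w)$. On an interval where $k-k'>\|w-w'\|_\infty$ we have $x<x'$, so $k-k'$ cannot increase there. Hence $\|k-k'\|_\infty\le\|w-w'\|_\infty$, and $\Gamma$ is $2$-Lipschitz.

Mollifying the Yosida approximations of $\partial\psi$ and subtracting constants, we obtain smooth nondecreasing functions $A_n$ within $1/n$ of them, with $A_n(0)=0$. Each $A_n$ has bounded derivatives of all positive orders, and the $A_n$ are uniformly bounded near $0$. Let $\Gamma_n(w)$ solve $x=w-\int_0^\cdot A_n(x)\,du$. These maps are also $2$-Lipschitz. For $w\in C^1$ with $w_0\in\overline D$, it is classical that $\Gamma_n(w)\to\Gamma(w)$ uniformly \cite[Chapter III]{Brezis}. By density,
\begin{equation}\label{eq:Gamma}
\Gamma_n(w^n)\to\Gamma(w)\qquad\text{whenever $w^n\to w$ in $C([0,T])$ and $w_0\in\overline D$.}
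\end{equation}

\begin{theorem}[\cite{YW}]\label{thm:YW}
For every $h\in(0,1)$ there is an even function $V_h\in C^2(\R)$ with bounded second derivative such that $|z|-h\le V_h(z)\le|z|$, $0\le\sgn(z)V_h'(z)\le1$ and $0\le|z|V_h''(z)\le h$.
\end{theorem}

A solution of the SVI with coefficients $\bar b(t,x)$ and $\bar\sigma(t,x)$ is a continuous adapted process such that
\begin{equation}\label{eq:SVI}
X=\Gamma(Y),\qquad Y_t=X_0+\int_0^t\bar b(s,X_s)\,ds+\int_0^t\bar\sigma(s,X_s)\,dB_s .
\end{equation}
The term coming from $\partial\psi$ is $\phi=Y-X$.

\begin{lemma}\label{lem:SVI}
Let $\bar b,\bar\sigma$ be Borel and continuous in $x$, with $x\bar b\le K\jp x^2$ and $\bar\sigma^2\le K\jp x^{2-\kappa}$ for some $\kappa\in[0,2]$. Let $X_0\in\overline D$ have finite moments of all orders.
\begin{enumerate}
\item[(1)] Every solution of \eqref{eq:SVI} satisfies, for $q\ge2$ and $u>0$,
\[
\E\sup_{t\le T}\jp{X_t}^q\le C_{q,K,T}\E\jp{X_0}^q,\qquad
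\PP\Big(\sup_{t\le T}\jp{X_t}^\kappa\ge C_{K,T}(\jp{X_0}^\kappa+u)\Big)\le e^{-u}.
\]
\item[(2)] Suppose also that, uniformly in $t$, $\bar b$ has polynomial growth and is locally one-sided Lipschitz, and $\bar\sigma$ is locally $\frac12$-H\"older. Then \eqref{eq:SVI} has a pathwise unique strong solution. Its law is unique and depends on $\bar\sigma$ only through $|\bar\sigma|$.
\item[(3)] In the setting of (2), let $b_n\to\bar b$ and $\sigma_n\to\bar\sigma$ locally uniformly in $x$ for each $t$, with growth bounds of the same form that are uniform in $n$. Then solutions of $dX^n=(b_n-A_n)(t,X^n)\,dt+\sigma_n(t,X^n)\,dB$, $X^n_0=X_0$, converge in law to $X$, and their time marginals converge in $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The moment bound follows from It\^o's formula, $X\,d\phi\ge0$, and the Burkholder--Davis--Gundy (BDG) and Gr\"onwall inequalities. The drift and the quadratic variation rate of $\jp{X_t}^\kappa$ are both at most $K'\jp{X_t}^\kappa$. Thus $\exp(e^{-2K't}\jp{X_t}^\kappa)$ is a positive local supermartingale. The maximal inequality, conditionally on time $0$, gives the tail bound.

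In (3), write $X^n=\Gamma_n(Y^n)$. Since $xA_n(x)\ge0$, the moment bound is uniform in $n$, so $\E|Y^n_t-Y^n_s|^4\le C|t-s|^2$ and $(Y^n)$ is tight. By \eqref{eq:Gamma}, every limit solves the martingale problem for \eqref{eq:SVI}. Taking truncated and mollified coefficients gives weak existence.

Let $X,X'$ be two solutions with the same initial value and noise, stopped when either leaves $[-R,R]$. Apply It\^o's formula to $V_h(X-X')$. The contribution of $\phi-\phi'$ is nonpositive by Theorem \ref{thm:cepa}. Letting $h\to0$ and using Gr\"onwall's lemma gives $X=X'$ up to the stopping time. The Yamada--Watanabe theorem, applied to the equation for $Y$, gives a strong solution and uniqueness in law. The martingale problem involves only $\bar\sigma^2$, and (2) and (3) follow.
\end{proof}

We also use the following facts about the local times $L^z$ of a continuous semimartingale $Z$ \cite[Chapter VI]{RY}: Tanaka's formula $d|Z|=\sgn(Z)\,dZ+dL^0$, and the occupation formula $\int g(t,Z_t)\,d[Z]_t=\iint g(t,z)\,dL^z_t\,dz$. If $Z$ is an It\^o process with strictly positive quadratic variation rate, it spends zero Lebesgue time at each level and $L^z_t$ is jointly continuous.

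\section{Well-posedness}\label{sec:wp}
We prove the main estimate for smooth coefficients in Section \ref{sec:linear}, apply it to \eqref{eq:MV} in Section \ref{sec:MV}, and give the counterexamples in Section \ref{sec:sharp}.

\subsection{An estimate for the backward equation}\label{sec:linear}
Fix $\gamma\in[\frac12,1]$, $p\ge2$, $K\ge1$, $\delta,\tau\in(0,1]$, $\Lambda\in[0,1/\tau]$ and an interval $I=[t_0,t_1]$ of length at most $\tau$. In this subsection $\beta$ and $\sigma$ are functions of $(t,x)$, measurable in $t$ and smooth in $x$, with bounded $x$-derivatives of all positive orders. Those bounds will not enter the estimates. We assume
\begin{equation}\label{eq:smooth}
\begin{gathered}
\beta_x\le\Lambda,\qquad \sgn(x)\beta\le K\jp x,\qquad |\beta|\le K\ \text{ for }|x|\le1/K,\\
\delta\le\sigma\le K\jp x,\qquad|\sigma(t,x)-\sigma(t,y)|\le K(\jp x+\jp y)^p|x-y|^\gamma .
\end{gathered}
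\end{equation}
Let $X$ be the diffusion with generator $\mathcal A=\beta\partial_x+\frac12\sigma^2\partial_x^2$. Let $f$ be smooth with bounded derivatives of all positive orders and $1\le f'\le3$, and set
\[
U(t,x)=\E_{t,x}f(X_{t_1}),\qquad v=U_x/9 .
\]
The derivative of the stochastic flow is $\exp(\int\beta_x\,dt)$ times a martingale exponential. Therefore $0<\inf v\le v\le1$. The $x$-derivatives of $v$ are bounded and continuous, and for almost every $t$,
\begin{equation}\label{eq:v}
v_t+\tfrac12(\sigma^2v_x)_x+(\beta v)_x=0 .
\end{equation}

For a process started at $y$, we write $F\lesssim G$ if $F\le C\jp y^qG$, where $C$ and $q$ depend only on $K,p,\gamma$ and any displayed exponents $k,\eta$. For example, $\E\sup_t\jp{X_t}^k\lesssim1$.

\begin{proposition}\label{prop:key}
Under \eqref{eq:smooth},
\[
\E_{t_0,y}\int_I\jp{X_t}^p\big(\sigma^{1/\gamma}|v_x|\big)(t,X_t)\,dt\lesssim\omega:=
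\begin{cases}
\tau^{1/4},&\gamma=\frac12,\\
\tau^{(1-\gamma)/2}+\tau\ln(2/\delta),&\frac12<\gamma<1,\\
\tau^{1/2},&\gamma=1 .
\end{cases}
\]
\end{proposition}

The proof uses three lemmas. In each of them $J\subset I$ is an interval, and all processes start from $y$ at its left endpoint. Fix a smooth even function $\chi$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, with $|\chi'|\le C\chi^{1/2}$. Put $\chi_s(z)=\chi(z/s)$.

\begin{lemma}\label{lem:energy}
For $\eta\in(0,1]$ and $s>0$,
\[
\mathcal E(s):=\E\int_J\int_\R\big(\sigma^2v^{\eta-1}v_x^2\big)(t,x)\,\chi_s(x-X_t)\,dx\,dt\lesssim s+|J|\,s^{2\gamma-1}\jp s^{2p}.
\]
\end{lemma}

\begin{proof}
Let $w=v^{1+\eta}$ and $\mathcal D=\frac12\eta(1+\eta)\sigma^2v^{\eta-1}v_x^2$. By \eqref{eq:v},
\[
w_t+\tfrac12(\sigma^2w_x)_x+\beta w_x+(1+\eta)\beta_xw=\mathcal D .
\]
Set $G(t,z)=\int w(t,x)\chi_s(x-z)\,dx$, so that $0\le G\le4s$. Suppressing $t$ and the argument $x-z$ of $\chi_s$, integration by parts gives
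\[
(\partial_t+\mathcal A)G(z)=\int\mathcal D\chi_s\,dx+\int w\big(\beta(x)-\beta(z)\big)\chi_s'\,dx-\eta\int\beta_xw\chi_s\,dx+\mathcal R,
\]
where
\[
\mathcal R=\frac12\int\sigma^2(x)w_x\chi_s'\,dx+\frac12\sigma^2(z)\int w\chi_s''\,dx=\frac12\int\big(\sigma^2(x)-\sigma^2(z)\big)w_x\chi_s'\,dx .
\]
Since $(x-z)\chi_s'\le0$ and $\beta_x\le\Lambda$, the two terms involving $\beta$ add up to at least $-C\Lambda s$.

Let $O=\sup_{|x-z|\le2s}|\sigma(x)-\sigma(z)|\le C\jp z^p\jp s^ps^\gamma$. If $\sigma(z)\ge2O$, then $|\sigma^2(x)-\sigma^2(z)|\le3O\sigma(x)$ on the support of $\chi_s$, and we use the second expression for $\mathcal R$. If $\sigma(z)<2O$, then $\sigma^2(x)\le3O\sigma(x)$ there, and we use the first. In either case,
\[
|\mathcal R|\le CO\int\sigma|w_x||\chi_s'|\,dx+\frac{CO^2}s\le\frac12\int\mathcal D\chi_s\,dx+\frac{C_\eta O^2}s .
\]
The last step uses $|w_x|\le2v^{(\eta-1)/2}|v_x|$ and $|\chi_s'|\le Cs^{-1}\chi_s^{1/2}$. It\^o's formula for $G(t,X_t)$ and $\Lambda|J|\le1$ now give the claim.
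\end{proof}

Next we write $\sigma^2=\sigma_0^2+\sigma_1^2$ in one of two ways. Each comes with a length scale $d\le1$ and a time scale $u$, and we require $|J|\le u$.
\begin{enumerate}
\item[(I)] $\sigma_0=\sigma$, $\sigma_1=0$, $d=\sqrt\tau$ and $u=\tau$.
\item[(II)] For $\frac12<\gamma<1$ and a given $r\in(0,1]$,
\[
\sigma_0=\frac{r^\gamma\sigma}{\sqrt{\sigma^2+r^{2\gamma}}},\qquad\sigma_1=\frac{\sigma^2}{\sqrt{\sigma^2+r^{2\gamma}}},\qquad d=r,\qquad u=r^{2-2\gamma}.
\]
\end{enumerate}
In case (II), $\sigma_0\le r^\gamma$ and $\sigma_1$ is a $2$-Lipschitz function of $\sigma$. With independent Brownian motions $W,B^1,B^2,B^3$, let
\[
dX^i=\beta(t,X^i)\,dt+\sigma_1(t,X^i)\,dW+\sigma_0(t,X^i)\,dB^i,\qquad i=1,2,3 .
\]
Each $X^i$ has the law of $X$. Given $W$, the three processes are independent and identically distributed. Let $L$ be the local time of $X^1-X^2$ at zero.

\begin{lemma}\label{lem:collision}
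In both cases, for every even $k\ge2$,
\begin{equation}\label{eq:collision}
\E\int_J|X^1_t-X^3_t|^k\,dL_t\lesssim d^{k+1},\qquad\E\int_Jv(t,X^1_t)\,dL_t\lesssim d .
\end{equation}
Moreover, $\E\int_JdL_t\lesssim1$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} For a pair $i\ne j$, put $Z=X^i-X^j$. Then $d[Z]=Q\,dt$, with
\[
Q=\big(\sigma_1(X^i)-\sigma_1(X^j)\big)^2+\sigma_0^2(X^i)+\sigma_0^2(X^j)\le u^{-1}(Z^2+Hd^2),\qquad H=C\sum_{l=1}^3\jp{X^l}^q,
\]
for suitable $C$ and $q$. This is clear in case (I). In case (II) it follows from Young's inequality in the form $c^2|Z|^{2\gamma}\le r^{2\gamma-2}(Z^2+c^{2/(1-\gamma)}r^2)$.

The function $\beta_0(t,x)=\Lambda x-\beta(t,x)$ is nondecreasing in $x$. Apply It\^o's formula to $|Z|^k$ for any $k\ge2$, and keep the contribution of $\beta_0$ on the left. As $(\Lambda+u^{-1})|J|\le2$, Gr\"onwall's lemma gives
\begin{equation}\label{eq:pair}
\sup_{t\in J}\E|Z_t|^k+\E\int_J|Z_t|^{k-1}|\beta_0(t,X^i_t)-\beta_0(t,X^j_t)|\,dt\lesssim d^k .
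\end{equation}

\step{Step 2.} Let $S=\max_{i,j}|X^i-X^j|$. By monotonicity, a pair that attains $S$ also maximizes $|\beta_0(X^i)-\beta_0(X^j)|$. Hence \eqref{eq:pair}, with $k+1$ in place of $k$, yields
\[
\sup_{t\in J}\E S_t^{k+1}+\E\int_J\Big(S^k\max_{i,j}|\beta(X^i)-\beta(X^j)|+S^{k-1}\max_{i\ne j}Q\Big)dt\lesssim d^{k+1}.
\]
For even $k$, apply the formulas of Tanaka and It\^o to $|X^1-X^2|(X^1-X^3)^k$. The local time term is $(X^1-X^3)^k\,dL$. Every other term of finite variation is bounded by a multiple of the integrand above. This proves the first bound in \eqref{eq:collision}.

\step{Step 3.} Now let $Z=X^1-X^2$. The process $M_t=(U(t,X^1_t)-U(t,X^2_t))/9$ is a martingale, and $M=\bar vZ$ with $\bar v_t=\int_0^1v(t,X^2_t+aZ_t)\,da\in(0,1]$. The product rule for $|M|=\bar v|Z|$ gives
\[
d|M|=\sgn(Z)\,dM+\bar v\,dL=\sgn(Z)\,dM+v(t,X^1_t)\,dL .
\]
Since $\E|M_t|\le\E|Z_t|\lesssim d$, the second bound in \eqref{eq:collision} follows.

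Finally, \eqref{eq:smooth} implies $|\beta|\le2K^2\jp x^2-Kx\beta$. It\^o's formula for $X^2$ gives $-\E\int_JX_t\beta(t,X_t)\,dt\lesssim1$. Thus $\E\int_J|\beta(t,X_t)|\,dt\lesssim1$, and Tanaka's formula for $|Z|$ gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:CS}
If $\varphi$ is continuous and $0\le\varphi\le\chi_s$, then
\[
\E\int_J\big(\sigma_0^2|v_x|\big)(t,X^1_t)\,\varphi(X^1_t-X^3_t)\,dt\le\mathcal E(s)^{1/2}\Big(\E\int_Jv^{1-\eta}(t,X^1_t)\,\varphi(X^1_t-X^3_t)\,dL_t\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $n^h_t(x)=\E[\sigma_0(t,X^1_t)\rho_h(x-X^1_t)\mid W]$ and $g_t(x)=v^{1-\eta}(t,x)\varphi(x-X^3_t)$. By conditional independence and the Cauchy--Schwarz inequality, the left side equals
\[
\lim_{h\to0}\E\int_J\int n^h_t(x)\,(\sigma_0|v_x|)(t,x)\,\varphi(x-X^3_t)\,dx\,dt\le\mathcal E(s)^{1/2}\limsup_{h\to0}\Big(\E\int_J\int(n^h_t)^2g_t\,dx\,dt\Big)^{1/2}.
\]
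Let $Z=X^1-X^2$. The functions $g_t$ have a deterministic modulus of continuity in $x$, and $\sigma_0(X^1)\sigma_0(X^2)\,dt\le d[Z]$. Conditional independence of all three copies therefore gives
\begin{align*}
\E\int_J\int(n^h_t)^2g_t\,dx\,dt&=\E\int_J\sigma_0(t,X^1_t)\sigma_0(t,X^2_t)\int\rho_h(x-X^1_t)\rho_h(x-X^2_t)g_t(x)\,dx\,dt\\
&\le\E\int_J(\rho_h*\rho_h)(Z_t)\big(g_t(X^1_t)+o(1)\big)\,d[Z]_t .
\end{align*}
The local times of $Z$ are jointly continuous because $\sigma_0>0$. By Tanaka's formula they are bounded in $L^2$, uniformly in the level. The occupation formula shows that the last expression tends to $\E\int_Jg_t(X^1_t)\,dL_t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\textbf{Step 1.} We claim that
\begin{equation}\label{eq:scale}
\E\int_J\big(\sigma_0^2|v_x|\big)(t,X_t)\,dt\lesssim
\begin{cases}\tau^{1/4}&\text{in case (I)},\\ r&\text{in case (II)}.\end{cases}
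\end{equation}
For $j\in\mathbb Z$ let $\varphi_j=\chi_{2^jd}-\chi_{2^{j-1}d}$. Then $0\le\varphi_j\le\chi_{2^jd}$, and $\varphi_j(z)=0$ for $|z|<2^{j-1}d$. In both cases $ud^{2\gamma-1}\le d$, so Lemmas \ref{lem:energy} and \ref{lem:collision} give
\[
\mathcal E(2^jd)\lesssim\begin{cases}d\,2^{j(2\gamma-1)},&j\le0,\\ d\,2^{j(2p+1)},&j\ge0,\end{cases}
\qquad\qquad\E\int_J\varphi_j(X^1-X^3)\,dL\lesssim d\,2^{-jk}.
\]
Apply Lemma \ref{lem:CS} to each $\varphi_j$ with $j\ge1$, taking $k>2p+1$. These terms contribute a total $\lesssim d$.

In case (I), take $\eta=1$. Since $\chi_d+\sum_{j\ge1}\varphi_j=1$, only $\chi_d$ remains. It contributes at most $\mathcal E(d)^{1/2}(\E\int_JdL)^{1/2}\lesssim d^{1/2}=\tau^{1/4}$.

In case (II), take $\eta=(2\gamma-1)/4$. We have $\sum_{j\in\mathbb Z}\varphi_j=1$ away from $0$, and $X^1_t\ne X^3_t$ for almost every $t$. For $j\le0$, H\"older's inequality and \eqref{eq:collision} with $k=2$ give
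\[
\E\int_Jv^{1-\eta}\varphi_j\,dL\le\Big(\E\int_Jv\,dL\Big)^{1-\eta}\Big(\E\int_J\varphi_j\,dL\Big)^\eta\lesssim d\,2^{-2j\eta}.
\]
Thus $\varphi_j$ contributes $\lesssim(d\,2^{4j\eta})^{1/2}(d\,2^{-2j\eta})^{1/2}=d\,2^{j\eta}$. This is summable over $j\le0$, which proves \eqref{eq:scale}.

\step{Step 2.} Let $F_t=\int_{t_0}^t(\sigma^{1/\gamma}|v_x|)(s,X_s)\,ds$. We show that
\begin{equation}\label{eq:unweighted}
\E_{t,y}(F_{t_1}-F_t)\lesssim\omega\qquad\text{for all }t\in I .
\end{equation}
For $\gamma=\frac12$ this is case (I) of \eqref{eq:scale}.

For $\gamma=1$, equation \eqref{eq:v} gives
\[
(\partial_t+\mathcal A)v^2=\sigma^2v_x^2-2\sigma\sigma_xvv_x-2\beta_xv^2\ge\tfrac12\sigma^2v_x^2-2\sigma_x^2-2\Lambda .
\]
Hence $\E\int\sigma^2v_x^2\,ds\lesssim1$, and \eqref{eq:unweighted} follows from the Cauchy--Schwarz inequality.

Let $\frac12<\gamma<1$ and $r_0=\tau^{1/4}$. Where $\sigma>r_0^\gamma$ we have $\sigma^{1/\gamma}\le r_0^{1-2\gamma}\sigma^2$. By case (I), this region contributes $\lesssim r_0^{2-2\gamma}$. Now let $r=2^{-i}r_0$ with $i\ge0$. Where $(r/2)^\gamma<\sigma\le r^\gamma$, the splitting (II) satisfies $\sigma^{1/\gamma}\le8r^{1-2\gamma}\sigma_0^2$. Cut $[t,t_1]$ into at most $1+\tau r^{2\gamma-2}$ intervals of length at most $r^{2-2\gamma}$. By the Markov property, the moment bound and \eqref{eq:scale}, this region contributes
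\[
\lesssim r^{1-2\gamma}\cdot r\,(1+\tau r^{2\gamma-2})=r^{2-2\gamma}+\tau .
\]
Since $\sigma\ge\delta$, at most $C\ln(2/\delta)$ of these regions are nonempty. Summing, and using $r_0^{2-2\gamma}=\tau^{(1-\gamma)/2}$, we obtain \eqref{eq:unweighted}.

\step{Step 3.} Let $N_t=\sup_{t_0\le s\le t}\jp{X_s}^p$. Integration by parts, the Markov property and \eqref{eq:unweighted} give
\[
\E\int_IN\,dF=\E[N_{t_0}F_{t_1}]+\E\int_I(F_{t_1}-F_t)\,dN_t\le C\omega\,\E\Big[N_{t_1}\sup_{t\in I}\jp{X_t}^q\Big]\lesssim\omega .\qedhere
\]
\end{proof}

\subsection{Well-posedness of the MVSVI}\label{sec:MV}

\begin{assumption}\label{ass}
Let $\gamma\in(0,1]$, $\theta\ge0$, $\kappa\in[0,2]$ and $p\ge2$.
\begin{enumerate}
\item[(1)] The function $\psi$ is as in Section \ref{sec:classical}. The initial value $X_0\in\overline D$ has finite moments of all orders.
\item[(2)] The maps $b,\sigma:[0,T]\times\R\times\cP_p(\R)\to\R$ are Borel and continuous in $x$, and
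\[
xb\le C(\jp x+\|\mu\|_1)^2,\qquad|b|\le C\big(\jp x^p+\mu(\jp\cdot^p)\big),\qquad\sigma^2\le C(\jp x+\|\mu\|_1)^{2-\kappa}.
\]
\item[(3)] For every $M$ there is $C_M$ such that, for all $t$, all $x\ge y$ and all $\mu,\nu\in\cP_{p,M}$,
\begin{align*}
b(t,x,\mu)-b(t,y,\mu)&\le C_M(\jp x+\jp y)^\kappa(x-y),\\
|b(t,x,\mu)-b(t,x,\nu)|&\le C_M\jp x^pW_1(\mu,\nu),\\
|\sigma(t,x,\mu)-\sigma(t,y,\mu)|&\le C_M(\jp x+\jp y)^p|x-y|^\gamma,\\
|\sigma(t,x,\mu)-\sigma(t,x,\nu)|&\le C_M\jp x^p\big(|\sigma(t,x,\mu)|\vee|\sigma(t,x,\nu)|\big)^\theta W_1(\mu,\nu),
\end{align*}
with the convention $0^0=1$.
\end{enumerate}
\end{assumption}

\begin{remark}
Assumption 3.7 of \cite{NW} implies Assumption \ref{ass} with $\gamma=\frac12$, $\theta=\kappa=1$ and $p$ large. Its exponential moment implies \eqref{eq:T}. Tails of order $\exp(-r/\ln r)$ also satisfy \eqref{eq:T}, although they have no exponential moment.

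Examples satisfying \eqref{eq:C}, with $\kappa\le1$, include the Cox--Ingersoll--Ross coefficient $c(\mu)\sqrt{|x|}$, where $c$ is $W_1$-Lipschitz and lies between two positive constants. Another is $|x|^\gamma+(\|\mu\|_1\wedge1)^\zeta$ with $\gamma>\frac12$, $\zeta\ge\gamma/(2\gamma-1)$ and $\kappa=0$; here $\theta=1-1/\zeta$.
\end{remark}

\begin{definition}
A solution of \eqref{eq:MV} is a process $X$ with marginal laws $\mu_t\in\cP_p(\R)$ that solves \eqref{eq:SVI} with coefficients $b(t,x,\mu_t)$ and $\sigma(t,x,\mu_t)$, and satisfies $\E\int_0^T(|b|+\sigma^2)(t,X_t,\mu_t)\,dt<\infty$. It is strong if it is adapted to the augmented filtration of $(X_0,B)$. A weak solution may be defined on any filtered probability space.
\end{definition}

Every solution satisfies $\E\sup_t|X_t|\le2\E\sup_t|Y_t|<\infty$. Lemma \ref{lem:SVI}(1) therefore applies. In particular, $t\mapsto\mu_t$ is $W_p$-continuous and stays in some $\cP_{p,M}$.

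The first proposition gives existence and will be used again for POC. Its proof is the classical martingale argument \cite{Sznitman}. We take initial values $X_0^{N,i}\in\overline D$, together with independent copies $\overline X^i_0$ of $X_0$, all measurable at time $0$, such that
\begin{equation}\label{eq:init}
\sup_{N,i}\E|X^{N,i}_0|^q<\infty\ \text{ for all }q,\qquad\max_{i\le N}\E|X^{N,i}_0-\overline X^i_0|\to0 .
\end{equation}

\begin{proposition}\label{prop:compact}
Under Assumption \ref{ass} and \eqref{eq:init}, system \eqref{eq:N} has a weak solution for every $N$. For any choice of weak solutions, $\sup_{N,i}\E\sup_t|X^{N,i}_t|^q<\infty$ for all $q$. The random measures $\frac1N\sum_i\delta_{X^{N,i}}$ are tight in $\cP_p(C([0,T]))$, and every limit in distribution is almost surely the law of a weak solution of \eqref{eq:MV} with the same initial law as $X_0$.
\end{proposition}

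\begin{proof}
For $q\ge2$, the drift of $\jp{X^{N,i}}^q$ is at most $C_q(\jp{X^{N,i}}^q+\mu^N(\jp\cdot^q))$. After localization, Gr\"onwall's lemma bounds $\max_i\E\jp{X^{N,i}_t}^q$. The BDG inequality then gives the stated moments.

For each $t$, the coefficients are continuous on $\R\times\cP_p(\R)$. For fixed $N$, replace every particle position in the coefficients by its image under $\pi_n$, mollify finely in $\R^N$, and replace $\partial\psi$ by $A_n$. The resulting systems have Lipschitz coefficients and moments bounded uniformly in $n$. The compactness argument of Lemma \ref{lem:SVI} gives a weak solution.

Write $X^{N,i}=\Gamma(Y^{N,i})$ and $\Pi^N=\frac1N\sum_i\delta_{Y^{N,i}}$. We have $\E|Y^{N,i}_t-Y^{N,i}_s|^4\le C|t-s|^2$, and all moments are uniformly bounded. Hence $(\Pi^N)$ is tight in $\cP_p(C([0,T]))$. Let $g\in C_c^\infty(\R)$ and $s<t$, and let $\Theta$ be a bounded continuous function of the path up to time $s$. Writing $\nu^\Pi_u$ for the law of $\Gamma(w)_u$ under $\Pi$, define
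\[
\Psi(\Pi)=\int\Theta(w)\Big[g(w_t)-g(w_s)-\int_s^t\Big(b\,g'(w_u)+\tfrac12\sigma^2g''(w_u)\Big)du\Big]\Pi(dw),
\]
where $b$ and $\sigma$ are evaluated at $(u,\Gamma(w)_u,\nu^\Pi_u)$. The growth bounds and the Lipschitz property of $\Gamma$ make $\Psi$ continuous for $W_p$. By It\^o's formula, $\Psi(\Pi^N)$ is an average of $N$ orthogonal stochastic integrals, so $\E\Psi(\Pi^N)^2\le C/N$.

Thus every limit $\Pi$ almost surely satisfies $\Psi(\Pi)=0$ for a countable determining family of $(g,s,t,\Theta)$. By \eqref{eq:init} and the law of large numbers, its initial marginal is the law of $X_0$. So $\Pi$ solves the martingale problem for $Y$, and its image under $\Gamma$ is the law of a weak solution of \eqref{eq:MV}.
\end{proof}

The second proposition turns Proposition \ref{prop:key} into a stability estimate.

\begin{proposition}\label{prop:step}
Let Assumption \ref{ass} and \eqref{eq:C} hold. Let $X$ and $\widehat X$ be weak solutions of \eqref{eq:MV} with marginals $\mu_t$ and $\widehat\mu_t$, and put
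\[
P_R=\PP\Big(\sup_{t\le T}|X_t|\ge R\Big)+\PP\Big(\sup_{t\le T}|\widehat X_t|\ge R\Big).
\]
There are $C\ge1$ and $a>0$ with the following property. If $\epsilon\in(0,\frac12)$, $R\ge1$, $CR^\kappa\tau\le1$, $0\le t_1-t_0\le\tau$, and $W_1(\mu_t,\widehat\mu_t)\le\epsilon$ on $[t_0,t_1]$, then
\[
W_1(\mu_{t_1},\widehat\mu_{t_1})\le3W_1(\mu_{t_0},\widehat\mu_{t_0})+C\epsilon\big(\tau^a+\tau\ln(1/\epsilon)+\epsilon\big)+CP_R^{1/2}.
\]
\end{proposition}

\begin{proof}
On $\cP_{p,M}$ we have $|\sigma|\le C\jp x$. After increasing $p$, we may therefore assume $\theta=1/\gamma-1\in[0,1]$. Fix $M$ such that $\cP_{p,M}$ contains both flows.

\step{Step 1.} For $\lambda\in[0,1]$ let $\nu^\lambda_t=(1-\lambda)\mu_t+\lambda\widehat\mu_t\in\cP_{p,M}$, and define
\[
\beta^\lambda=\rho_{1/n}*b(t,\pi_R(\cdot),\nu^\lambda_t)-A_n,\qquad\sigma^\lambda=\rho_{1/n}*|\sigma(t,\pi_n(\cdot),\nu^\lambda_t)|+\delta .
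\]
Take $\delta=\epsilon^{2\gamma/(2\gamma-1)}$ if $\gamma>\frac12$, and $\delta=1/n$ if $\gamma=\frac12$. These coefficients satisfy \eqref{eq:smooth} with $\Lambda=8C_MR^\kappa$ and with $K$ independent of $\lambda,n,R,\delta$. Since $W_1(\nu^\lambda_t,\nu^{\lambda'}_t)\le\epsilon|\lambda-\lambda'|$, Assumption \ref{ass}(3) and Jensen's inequality give
\[
|\beta^{\lambda'}-\beta^\lambda|\le C\epsilon|\lambda'-\lambda|\jp x^p,\qquad
|(\sigma^{\lambda'})^2-(\sigma^\lambda)^2|\le C\epsilon|\lambda'-\lambda|\jp x^p(\sigma^{\lambda'}+\sigma^\lambda)^{1/\gamma}.
\]

Let $X^\lambda$ be the corresponding diffusion with law $\mu_{t_0}$ at time $t_0$. For $f$ as in Section \ref{sec:linear}, let $U^\lambda$ be the associated backward solution and $\Phi(\lambda)=\E f(X^\lambda_{t_1})$. By It\^o's formula,
\[
\Phi(\lambda')-\Phi(\lambda)=\E\int_{t_0}^{t_1}\Big[(\beta^{\lambda'}-\beta^\lambda)U^\lambda_x+\tfrac12\big((\sigma^{\lambda'})^2-(\sigma^\lambda)^2\big)U^\lambda_{xx}\Big](t,X^{\lambda'}_t)\,dt .
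\]
For fixed $n$ the coefficients are Lipschitz in $x$, so $X^{\lambda'}\to X^\lambda$ in every $L^q$ as $\lambda'\to\lambda$. Proposition \ref{prop:key}, integrated against $\mu_{t_0}$, gives
\[
\limsup_{\lambda'\to\lambda}\frac{|\Phi(\lambda')-\Phi(\lambda)|}{|\lambda'-\lambda|}\le C\epsilon(\tau+\omega)\le C\epsilon\big(\tau^a+\tau\ln(1/\epsilon)\big).
\]
This holds at every $\lambda$, so the same quantity bounds $|\Phi(1)-\Phi(0)|$.

Every smooth $1$-Lipschitz function with bounded derivatives is a difference of two admissible $f$, by adding and subtracting $2x$. Kantorovich duality therefore gives the same bound, with a larger $C$, for the $W_1$-distance between the laws of $X^0_{t_1}$ and $X^1_{t_1}$. The transition operator increases Lipschitz constants by a factor of at most $e^{\Lambda\tau}\le3$. So changing the initial law of $X^1$ to $\widehat\mu_{t_0}$ costs at most $3W_1(\mu_{t_0},\widehat\mu_{t_0})$.

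\step{Step 2.} Let $n\to\infty$. By Lemma \ref{lem:SVI}(3), the bound passes to the two SVIs with drift $b(t,\pi_R(x),\nu^\lambda_t)$, for $\lambda=0,1$. Their diffusion coefficient is $|\sigma(t,x,\nu^\lambda_t)|+\delta$ if $\gamma>\frac12$, and $|\sigma(t,x,\nu_t^\lambda)|$ if $\gamma=\frac12$.

To remove $\delta$ when $\gamma>\frac12$, let $Z$ be the difference of the solutions with and without $\delta$, with the same noise and initial value. Put $h=\delta^{1/\gamma}$ and $V(z)=(z^2+h^2)^{1/2}$. Then $V''(z)(|z|^{2\gamma}+\delta^2)\le2h^{2\gamma-1}$. It\^o's formula, Theorem \ref{thm:cepa} and the moment bounds give
\[
\E V(Z_t)\le h+\Lambda\int_{t_0}^t\E V(Z_s)\,ds+Ch^{2\gamma-1}.
\]
Hence $\E|Z_{t_1}|\le Ch^{2\gamma-1}=C\epsilon^2$. By Lemma \ref{lem:SVI}(2), we may then replace $|\sigma|$ by $\sigma$ without changing the laws.

Finally, start the equation with truncated drift and $\lambda=0$ from $X_{t_0}$, with the noise of $X$. By the local uniqueness proved in Lemma \ref{lem:SVI}, its solution coincides with $X$ on $\{\sup_t|X_t|<R\}$. Its second moments are bounded uniformly in $R$, so the expected distance at time $t_1$ is at most $CP_R^{1/2}$. The same applies to $\widehat X$ with $\lambda=1$.
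\end{proof}

To use \eqref{eq:T}, introduce the nondecreasing sequence
\[
\ell_j=\inf\{r\ge0:\PP(|X_0|^\kappa>r)\le e^{-j}\},\qquad j\ge1 .
\]
The number of $j$ with $\ell_j\le r$ is $\lfloor-\ln\PP(|X_0|^\kappa>r)\rfloor$. By Tonelli's theorem,
\begin{equation}\label{eq:series}
\eqref{eq:T}\quad\Longleftrightarrow\quad\sum_j\frac1{1\vee\ell_j}=\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold with $\gamma\ge\frac12$. Then \eqref{eq:MV} has a strong solution, and $\E\sup_{t\le T}|X_t|^q<\infty$ for every $q$. If moreover $\gamma(1+\theta)\ge1$ and \eqref{eq:T} holds, the solution is pathwise unique and unique in law.
\end{theorem}

\begin{proof}
\textbf{Step (A) Existence.} Proposition \ref{prop:compact}, with $X^{N,i}_0=\overline X^i_0$, provides a weak solution. Let $\nu_t$ be its marginals. By Lemma \ref{lem:SVI}(2), the SVI with coefficients $b(t,x,\nu_t)$ and $\sigma(t,x,\nu_t)$ has a strong solution on the given space, and its marginals are again $\nu_t$. It therefore solves \eqref{eq:MV}. The moments were noted above.

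\step{Step (B) Uniqueness.} Let $X$ and $\widehat X$ be weak solutions with the same initial law. The function $\Delta(t)=\sup_{s\le t}W_1(\mu_s,\widehat\mu_s)$ is continuous and vanishes at $0$. Put
\[
\epsilon_j=e^{-2j},\qquad\tau_j=\frac c{j+\ell_{9j}},
\]
where $c>0$ is a small constant. By Lemma \ref{lem:SVI}(1), there are $R_j\ge1$ with $R_j^\kappa\le C(j+\ell_{9j})$ and $P_{R_j}\le4e^{-9j}$. For $\kappa=0$, any sufficiently large $R_j$ will do.

We claim that, for $c$ small and all large $j$,
\begin{equation}\label{eq:iterate}
\Delta(t_0)\le\epsilon_{j+1}\quad\Longrightarrow\quad\Delta\big((t_0+\tau_j)\wedge T\big)\le\epsilon_j .
\end{equation}
Otherwise, let $t_1\le t_0+\tau_j$ be the first time at which $\Delta=\epsilon_j$. Proposition \ref{prop:step} applies when $c$ is small, and it yields
\[
\epsilon_j\le\epsilon_j\big(3e^{-2}+C(\tau_j^a+2c+3\epsilon_j)\big).
\]
This is impossible for $c$ small and $j$ large.

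Next, $\sum_j\tau_j=\infty$. Indeed, $(\tau_j)$ is nonincreasing, so convergence would force $j\tau_j\to0$. Then $\ell_{9j}\ge j$ for large $j$, and $\sum_j1/(1\vee\ell_{9j})<\infty$. As $(\ell_j)$ is monotone, this contradicts \eqref{eq:series}.

Given a large $k$, choose $m$ with $\tau_k+\dots+\tau_m\ge T$. Start at time $0$ and apply \eqref{eq:iterate} for $j=m,m-1,\dots,k$. This gives $\Delta(T)\le\epsilon_k$, and hence $\Delta(T)=0$. Thus $X$ and $\widehat X$ solve the same SVI, and Lemma \ref{lem:SVI}(2) completes the proof.
\end{proof}

\subsection{Sharpness of the conditions}\label{sec:sharp}
We need a qualitative continuity statement, which holds for every $\theta$. We allow random flows because Section \ref{sec:poc} requires them.

\begin{lemma}\label{lem:cont}
Let Assumption \ref{ass} hold with $\gamma\ge\frac12$. Let $\nu$ be a deterministic flow and $\nu^N$ an adapted random flow, both continuous in $\cP_p(\R)$. Let $X$ and $X^N$ solve the SVIs obtained by inserting $\nu$ and $\nu^N$ into $b$ and $\sigma$, with the same Brownian motion, on a space that may depend on $N$. Suppose that $\sup_t|X^N_t|$ and $\sup_t\nu^N_t(\jp\cdot^p)$ are bounded in every $L^q$, that $\E|X^N_0-X_0|\to0$, and that $\sup_tW_1(\nu^N_t,\nu_t)\to0$ in probability. Then $\E\sup_t|X^N_t-X_t|^q\to0$ for every $q>0$.
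\end{lemma}

\begin{proof}
Put $Z=X^N-X$. Let $S$ be the first time that $|X^N|\vee|X|\ge R$, or $\nu^N(\jp\cdot^p)\ge R$, or $W_1(\nu^N,\nu)\ge\epsilon$, or $|Z|\ge\epsilon'$, and let $S=T$ if none of these occurs. It\^o's formula for $V_h(Z)$ and Gr\"onwall's lemma give
\[
\E|Z_S|\le C_R\big(\E|Z_0|+h+\epsilon+\epsilon^2\|V_h''\|_\infty\big).
\]
Let $N\to\infty$, $\epsilon\to0$, $h\to0$ and $R\to\infty$, in this order. We obtain $\PP(\sup_t|Z_t|\ge\epsilon')\to0$ for every $\epsilon'>0$. The moment bounds give the conclusion.
\end{proof}

Part (1) of the next theorem is due to Girsanov \cite{Girsanov} for $\gamma<\frac12$, and essentially to \cite{BNP} for $\theta=0$. Our proof of the remaining cases follows the scheme of \cite{BNP}, which combines a spreading estimate with Schauder's theorem. Part (2) is a quantitative form of the phenomenon found in \cite{Scheutzow}.

\begin{theorem}\label{thm:sharp}
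Let $\psi=0$ and $T>0$.
\begin{enumerate}
\item[(1)] Suppose $(\gamma,\theta)\in(0,1]\times[0,\infty)$ violates \eqref{eq:C}. There is a bounded $\sigma$ such that Assumption \ref{ass} holds with $b=0$ and $X_0=0$, but uniqueness in law fails for \eqref{eq:MV}.
\item[(2)] Let $g$ be $1$-periodic, with $g(x)=x$ on $[-\frac14,\frac14]$ and $g(x)=\frac12-x$ on $[\frac14,\frac34]$. Let $f(x)=\operatorname{dist}(x,\mathbb Z)\wedge\frac18$, and put
\[
b(x,\mu)=xg(x)+\mu(f),\qquad\sigma=0 .
\]
Let $X_0$ take values in $\{0,1,2,\dots\}$ and have finite moments of all orders. Then Assumption \ref{ass} holds with $\kappa=1$, and \eqref{eq:MV} has a unique solution if and only if \eqref{eq:T} holds with $\kappa=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part (1).} For $\gamma<\frac12$, take Girsanov's coefficient $\sigma=|x|^\gamma\wedge1$. Otherwise $\gamma(1+\theta)<1$, so $\theta<1$. A bounded H\"older function is also H\"older of every lower order. We may therefore increase $\gamma$ slightly and assume $\gamma>\frac12$. Let
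\[
\sigma(x,\mu)=(|x|\wedge1)^\gamma+(\|\mu\|_1\wedge1)^\zeta,\qquad\zeta=\frac1{1-\theta}.
\]
Assumption \ref{ass} holds because $\zeta-1=\zeta\theta$. The inequality $\gamma(1+\theta)<1$ says that $\alpha:=\zeta(2-1/\gamma)<1$. Clearly $X=0$ is a solution.

Let $T_0=T\wedge\frac1{16}$. For $m\in C([0,T_0];[0,\frac12])$, let $X^m$ solve $dX=\sigma(X,\delta_{m(t)})\,dB$ with $X_0=0$, and put $\mathcal Tm(t)=\E|X^m_t|$. Since $\sigma\le2$, we have $\mathcal Tm\le\frac12$, and the functions $\mathcal Tm$ are uniformly H\"older. The map $\mathcal T$ is continuous by Lemma \ref{lem:cont}.

Suppose $m^\zeta\ge h>0$ on $[t/2,t]$. Define $G$ by $G(0)=G'(0)=0$ and $G''(x)=2(|x|^\gamma+h)^{-2}$. Then $0\le G(x)\le Ch^{1/\gamma-2}|x|$. On $[t/2,t]$ we also have $\frac12\sigma^2G''\ge1$ whenever $|x|\le1$. It\^o's formula gives
\[
Ch^{1/\gamma-2}\,\E|X^m_t|\ge\int_{t/2}^t\PP(|X^m_s|\le1)\,ds\ge\frac t4 .
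\]
Consequently, $m(t)\ge ct^{1/(1-\alpha)}$ for all $t$ implies $\mathcal Tm(t)\ge c'c^\alpha t^{1/(1-\alpha)}$ for all $t$, where $c'>0$ does not depend on $c$. For small $c$, the map $\mathcal T$ thus preserves the nonempty closed convex set defined by this lower bound. Schauder's theorem gives a fixed point, and hence a nonzero solution on $[0,T_0]$. The existence part of Theorem \ref{thm:main} extends it to $[0,T]$.

\step{Part (2).} The assumptions are immediate, and $X_t=X_0$ is a solution. Under \eqref{eq:T} it is the only one, by Theorem \ref{thm:main}. Suppose that \eqref{eq:T} fails.

For $m\in C([0,T];[0,\frac18])$, let $X^m$ solve $\dot X=Xg(X)+m(t)$ from $X_0$, and put $\mathcal Tm(t)=\E f(X^m_t)\in[0,\frac18]$. On $\{X_0=n\}$, the displacement $z=X^m-n$ solves $\dot z=(n+z)g(z)+m$. It stays in $[0,\frac34]$, satisfies $\dot z\ge nz+m$ while $z\le\frac14$, and cannot return below $\frac18$ after reaching that level. Hence
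\begin{equation}\label{eq:amplify}
f(X^m_t)\ge\frac18\wedge\int_0^te^{X_0(t-s)}m(s)\,ds .
\end{equation}
The map $\mathcal T$ is continuous by Lemma \ref{lem:cont}. Its values are uniformly Lipschitz because $\E X_0<\infty$.

Let $n_k=\ell_{2^k}$, so that $\PP(X_0\ge n_k)\ge e^{-2^k}$. By \eqref{eq:series} and Cauchy condensation, $\sum_k2^k/(1\vee n_k)<\infty$. In particular $n_k\ge2^k$ for large $k$. For such $k$, the numbers
\[
s_k=n_k^{-1}\ln\big(1+n_ke^{2^{k+1}}\big)
\]
are therefore summable. Put $t_k=\sum_{i\ge k}s_i$, and fix a large $k_0$ with $t_{k_0}<T$. Consider the set of $m$ such that
\[
m\ge\tfrac18e^{-2^k}\quad\text{on }[t_k,T]\qquad\text{for every }k\ge k_0 .
\]
It is closed and convex, and it contains the constant $\frac18$. For $m$ in this set, $t\ge t_k$ and $X_0\ge n_k$, the part of the integral in \eqref{eq:amplify} over $[t_{k+1},t_k]$ is at least
\[
\tfrac18e^{-2^{k+1}}\,\frac{e^{n_ks_k}-1}{n_k}=\tfrac18 .
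\]
Hence $\mathcal Tm(t)\ge\frac18e^{-2^k}$, and the set is invariant. Schauder's theorem gives a solution with $\E f(X_t)>0$ for all $t>0$. It differs from the constant solution.
\end{proof}

\section{Propagation of chaos}\label{sec:poc}
Weak solutions of \eqref{eq:N} exist by Proposition \ref{prop:compact}. If $\sigma$ does not depend on the law and $\gamma\ge\frac12$, they are pathwise unique and strong, as in \cite{NW}. To see this, sum the localized estimates for $V_h$ over the particles, and use $W_1(\mu^N,\widehat\mu^N)\le\frac1N\sum_i|X^{N,i}-\widehat X^{N,i}|$. The following theorem does not rely on this fact.

\begin{theorem}\label{thm:poc}
Suppose that Assumption \ref{ass}, \eqref{eq:C}, \eqref{eq:T} and \eqref{eq:init} hold. For each $N$, take any weak solution of \eqref{eq:N}. On the same space, let $\overline X^i$ be the strong solution of \eqref{eq:MV} with initial value $\overline X^i_0$ and noise $B^i$. Then, for every $q\ge1$,
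\[
\lim_{N\to\infty}\ \max_{i\le N}\ \E\sup_{t\le T}\big|X^{N,i}_t-\overline X^i_t\big|^q=0 .
\]
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, all weak solutions of \eqref{eq:MV} with the given initial law have the same law. Let $\mu_t$ be its marginals. By Proposition \ref{prop:compact}, the empirical measures $\frac1N\sum_i\delta_{X^{N,i}}$ converge in probability to this law in $\cP_p(C([0,T]))$. In particular, $\sup_tW_1(\mu^N_t,\mu_t)\to0$ in probability.

Choose an index $i_N$ that attains the maximum. The processes $X^{N,i_N}$ and $\overline X^{i_N}$ solve the SVIs with flows $\mu^N$ and $\mu$, driven by the same Brownian motion. Proposition \ref{prop:compact} supplies the moment bounds, and \eqref{eq:init} controls the initial values. Lemma \ref{lem:cont} gives the result.
\end{proof}

\end{document}
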